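\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,stmaryrd}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\ord}{ord}

\title[Values of combinatorial multiple Eisenstein series]{Linear independence of values of combinatorial multiple Eisenstein series}
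\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J72; Secondary 11M32, 11J82}
\keywords{Multiple $q$-zeta values, multiple Eisenstein series, irrationality, linear independence}

\begin{document}

\begin{abstract}
Let $b$ be an integer with $|b|\geq 2$. We show that at $q=1/b$ the number $1$ and the combinatorial multiple Eisenstein series $G(2)$, $G(2,1)$, $G(2,1,1)$, $G(2,1,1,1)$ are linearly independent over $\Q$. These series are $q$-analogues of $\zeta(2)$, $\zeta(3)$, $\zeta(4)$, $\zeta(5)$, so in particular an explicit $q$-analogue of $\zeta(5)$ is irrational. We also show that the values of the combinatorial multiple Eisenstein series satisfy no linear relation up to weight two, and at most one up to weight three. The proof attaches a sequence of determinants to a hypothetical relation, and estimates their orders at $q=0$, at $q=\infty$ and at the roots of unity.
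\end{abstract}

\maketitle

\section{Introduction}

For integers $k_1\geq 2$ and $k_2,\dots,k_r\geq 1$, the multiple zeta value of weight $k_1+\dots+k_r$ and depth $r$ is the real number
\[
\zeta(k_1,\dots,k_r)=\sum_{m_1>\dots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
The standard conjectures on these numbers have two halves. The first describes the relations which can be derived algebraically, and the second says that there are no others. This paper is about the second half for $q$-analogues of multiple zeta values.

The basic $q$-analogues are the multiple divisor sums (\cite{BK}), given for $k_1,\dots,k_r\geq1$ by
\[
g(k_1,\dots,k_r)=\sum_{m_1>\dots>m_r>0}f_{k_1}(q^{m_1})\cdots f_{k_r}(q^{m_r}),\qquad f_k(x)=\sum_{n>0}\frac{n^{k-1}x^n}{(k-1)!}.
\]
Bachmann and Burmester \cite{BB1} corrected them by terms of lower depth and obtained the \emph{combinatorial multiple Eisenstein series} $G(k_1,\dots,k_r)\in\Q\ps{q}$. These multiply by the stuffle product, and in depth one they are the Eisenstein series. They depend on a rational solution of the extended double shuffle equations, whose choice plays no role here. For $k_1\geq2$ one has
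\[
\lim_{q\to1}(1-q)^{k_1+\dots+k_r}G(k_1,\dots,k_r)=\zeta(k_1,\dots,k_r).
\]
The duality $\zeta(2,1,\dots,1)=\zeta(k)$ in weight $k$ therefore provides two natural $q$-analogues of $\zeta(k)$, namely $G(k)$ and $G(2,1,\dots,1)$. They need not agree. For instance, $G(2,1)=G(3)-q\frac{d}{dq}G(1)$.

Much is now known about identities between these $q$-series (see \cite{BB2}, \cite{BKa}, \cite{H}, \cite{HMW}). If we fix $q=1/b$ for an integer $b$, they become real numbers, and it is natural to expect that every linear relation among these numbers comes from such an identity. Far less is known here. Erd\H{o}s \cite{E} proved that $g(1)$ is irrational for $b\geq2$, Duverney \cite{D} did the same for $g(2)$, and Postelmans and Van Assche \cite{PV} showed that $1,g(1),g(2)$ are linearly independent. Nesterenko's theorem \cite{N} settles the question for quasi-modular forms. B\'ezivin's theorem \cite{Be1} on the $q$-exponential function and its derivatives gives the linear independence of $1,g(1),g(1,1),\dots$, but the indices in this family are not admissible. In odd weight, Krattenthaler, Rivoal and Zudilin \cite{KRZ} showed that infinitely many of $g(3),g(5),\dots$ are irrational, and Jouhet and Mosaki \cite{JM} showed that one of $g(3),g(5),g(7),g(9)$ is. We know of no earlier irrationality proof for an explicitly given multiple $q$-zeta value with limit $\zeta(5)$.

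Put $G(\emptyset)=g(\emptyset)=1$, and consider the two sets of indices
\begin{align*}
\W_1&=\{\emptyset,\ (1),\ (1,1),\ (1,1,1),\ (1,1,1,1),\ (2),\ (2,1),\ (2,1,1),\ (2,1,1,1)\},\\
\W_2&=\{\emptyset,\ (1),\ (2),\ (1,1),\ (2,1),\ (1,2),\ (1,1,1)\}.
\end{align*}

\begin{theorem*}[Theorem \ref{thm:main}]
Let $q=1/b$, where $b\in\Z$ and $|b|\geq2$, and let $\W$ be $\W_1$ or $\W_2$. Then the numbers $G(w)$ with $w\in\W$ are linearly independent over $\Q$. More precisely, there is a constant $\kappa$ such that
\[
\Big|\sum_{w\in\W}\lambda_wG(w)\Big|\geq\big(2\max_w|\lambda_w|\big)^{-\kappa}
\]
for all integers $\lambda_w$ which are not all zero. The same holds with $g$ in place of $G$.
\end{theorem*}

The case $\W_1$ shows that
\[
1,\quad G(2),\quad G(2,1),\quad G(2,1,1),\quad G(2,1,1,1)
\]
are linearly independent at $q=1/b$. This is a $q$-analogue of the linear independence of $1,\zeta(2),\zeta(3),\zeta(4),\zeta(5)$, which to our knowledge is open. In elementary terms, one consequence is the following. Let $a(n)$ be the sum of the multiplicity of the largest part over all partitions of $n$ with exactly four different part sizes. Then $\sum_n a(n)q^n\sim\zeta(5)/(1-q)^5$ as $q\to1$, and $\sum_n a(n)b^{-n}$ is irrational and not a Liouville number.

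The set $\W_2$ consists of all indices of weight at most three except $(3)$. So the values of the combinatorial multiple Eisenstein series satisfy no linear relation up to weight two, and their relations up to weight three form a space of dimension at most one. We do not prove the expected statement in all weights, and the theorem says nothing about the Eisenstein series $G(3)$ and $G(5)$ themselves.

Higher depth helps because of the denominators. The sum for $g(5)$, cut off at $m_1\leq j$, has the fifth power of the cyclotomic polynomial $\Phi_d$ in its denominator for every $d\leq j$. For $g(2,1,1,1)$ at most the square of $\Phi_d$ occurs when $d>j/2$, and these $d$ account for most of the degree. The price is that the tail of a multiple sum involves unknown constants of lower weight. We remove them by multiplying truncated Taylor series of tails with finite multiple sums. For a linear combination $\omega$ of the $g(w)$ this gives two matrices $C$ and $E$ (Definition \ref{def:CE}). The first consists of rational functions in $q$, the second of power series, and they agree at the zeros of $\omega$. For their minors of size $14N$ and large $N$ we prove the following bounds.
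\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
order at $q=0$ for $E$ & at least $849.3\,N^3$ & Proposition \ref{prop:zero}\\
order at $q=\infty$ for $C$ & at least $168\,N^3$ & Proposition \ref{prop:infty}\\
degree of the cyclotomic denominator for $C$ & at most $1012.3\,N^3$ & Proposition \ref{prop:cyclo}
\end{tabular}
\end{center}
Since $849.3+168>1012.3$, the relation $\omega(1/b)=0$ would force all these minors to vanish at $1/b$. Proposition \ref{prop:rank} excludes this.

The use of large determinants and their cyclotomic factors for values of $q$-series goes back to B\'ezivin \cite{Be2} and to Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{KRVZ}; see also \cite{Z}. In depth one our determinants are essentially Hankel determinants of moments of a rational function. As far as we recall, such determinants also underlie the proof of the irrationality of $\zeta(5)$ announced by A.~Fauzan in 2026, on which nothing here depends. Multiple polylogarithms entered Pad\'e approximations to zeta values in the work of Sorokin \cite{S}. The proof of Proposition \ref{prop:rank} follows the pattern of Shidlovskii's lemma, for which a $q$-version is given in \cite{AMV}.

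\section{Heads and tails of multiple divisor sums}\label{sec:tails}

We identify an index $(k_1,\dots,k_r)$ with entries in $\{1,2\}$ with the word $z_{k_1}\cdots z_{k_r}$, and write $\one$ for the empty word. For a non-commutative series $\mathbf{X}=\sum_wX_ww$, a polynomial $\lambda=\sum_w\lambda_ww$ and a word $a$ we put
\[
\langle\mathbf{X},\lambda\rangle=\sum_wX_w\lambda_w,\qquad \partial_a\lambda=\sum_v\lambda_{av}v.
\]
Then
\begin{equation}\label{eq:pairing}
\langle\mathbf{X}\mathbf{Y},\lambda\rangle=\sum_aX_a\langle\mathbf{Y},\partial_a\lambda\rangle.
\end{equation}
Throughout, $\W$ is $\W_1$ or $\W_2$. Its words have weight at most five. Let $\mathcal{S}$ be the set of words $v$ such that $av\in\W$ for some $a\neq\one$. In both cases it has four elements:
\[
\mathcal{S}=\{\one,z_1,z_1^2,z_1^3\}\ \text{ for }\W_1,\qquad \mathcal{S}=\{\one,z_1,z_2,z_1^2\}\ \text{ for }\W_2.
\]

\begin{lemma}\label{lem:Gg}
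The families $(G(w))_{w\in\W}$ and $(g(w))_{w\in\W}$ differ by an invertible matrix with rational entries.
\end{lemma}

\begin{proof}
Let $\mathfrak{G}(X_1,\dots,X_r)$ and $\mathfrak{g}(X_1,\dots,X_r)$ be the series in which $X_1^{k_1-1}\cdots X_r^{k_r-1}$ has the coefficient $G(k_1,\dots,k_r)$ and $g(k_1,\dots,k_r)$ respectively. The decomposition of $\mathfrak{G}$ in \cite[Section 6.4]{BB1}, taken at $Y_1=\dots=Y_r=0$, has the form
\[
\mathfrak{G}(X_1,\dots,X_r)=\mathfrak{g}(X_1,\dots,X_r)+\sum_{j<r}\ \sum_{n_1<\dots<n_j}C_{n_1,\dots,n_j}\,\mathfrak{g}(X_{n_1},\dots,X_{n_j})
\]
with $C_{n_1,\dots,n_j}\in\Q\ps{X_1,\dots,X_r}$. So $G(w)-g(w)$ is a rational combination of series $g(w')$ of smaller depth, where $w'$ arises from $w$ by deleting and lowering entries. The set $\W$ is closed under both operations.
\end{proof}

From now on we work with $g$. Only $f_1(x)=x/(1-x)$ and $f_2(x)=x/(1-x)^2$ occur.

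\begin{definition}
Let $A(x)=1+f_1(x)z_1+f_2(x)z_2$. We define
\[
\bT(x)=\cdots A(q^3x)A(q^2x)A(qx),\quad \bU(x)=\bT(x)^{-1},\quad \bg=\bT(1),\quad \bH(u)=\bU(u)\bg,
\]
and denote their coefficients by $T_w(x)$, $U_w(x)$, $g(w)$ and $H_w(u)$.
\end{definition}

The $T_w$, $U_w$ and $H_w$ are power series in two variables with integer coefficients. For a fixed $q$ with $0<|q|<1$ they are meromorphic functions on $\C$, with poles only at $q^{-1},q^{-2},\dots$. We have
\begin{equation}\label{eq:qdiff}
\bT(x)=\bT(qx)A(qx),\qquad \bU(qx)=A(qx)\bU(x).
\end{equation}
Hence $\bH(q^j)=A(q^j)\cdots A(q)$ for $j\geq1$. So for $w=z_{k_1}\cdots z_{k_r}$ the value
\begin{equation}\label{eq:head}
H_w(q^j)=\sum_{j\geq m_1>\dots>m_r>0}f_{k_1}(q^{m_1})\cdots f_{k_r}(q^{m_r})
\end{equation}
is a \emph{head} of the series $g(w)$, and $T_w(q^j)$ is the \emph{tail} in which $m_r>j$. Summing geometric series gives the Taylor coefficients of the tails,
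\begin{equation}\label{eq:taylor}
[x^i]\,T_w(x)=\sum_{0=i_0<i_1<\dots<i_r=i}\ \prod_{l=1}^r(i_l-i_{l-1})^{k_l-1}\frac{q^{i_l}}{1-q^{i_l}}.
\end{equation}
Both \eqref{eq:head} and \eqref{eq:taylor} are rational functions in $q$ whose denominators are products of cyclotomic polynomials. With $p=1/q$, their expansions at $q=\infty$ lie in $\Z\ps{p}$.

\begin{lemma}\label{lem:indep}
For fixed $q$ with $0<|q|<1$, the functions $U_w(u)$ are linearly independent over $\C(u)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_w r_w(u)U_w(u)=0$ is a non-trivial relation. Choose it so that the largest depth $l$ which occurs is minimal, and then so that the number of words of depth $l$ is minimal. We have $l\geq1$, and we may assume that one word of depth $l$ has coefficient $1$.

By \eqref{eq:qdiff} we have $U_{z_ka}(qu)=U_{z_ka}(u)+f_k(qu)U_a(u)$. Replace $u$ by $qu$ in the relation and subtract the original one. By minimality all coefficients of the result vanish. So the $r_w$ of depth $l$ are constant, and for all words $a$ of depth $l-1$
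\[
r_a(u)-r_a(qu)=r_{z_1a}f_1(qu)+r_{z_2a}f_2(qu).
\]
For some $a$ the right-hand side has exactly one pole in $\C^\times$. The left-hand side has either no pole in $\C^\times$ or at least two, as one sees from the first and the last pole of $r_a$ in a coset of $q^\Z$. This is a contradiction.
\end{proof}

For a variable $\pi$, let $\mathcal{R}_\pi$ be the $\Z\ps{\pi}$-module spanned by $1$ and the functions $(1-\pi^mx)^{-s}$ with $m\geq0$ and $s\geq1$. It contains $f_1(\pi^mx)$ and $f_2(\pi^mx)$.

\begin{lemma}\label{lem:ring}
The module $\mathcal{R}_\pi$ is a ring. For each $m\geq0$, the Laurent expansions of its elements in $\xi=1-\pi^mx$ have coefficients in $\Z\ps{\pi}$.
\end{lemma}

\begin{proof}
For $l>m$ we have
\[
\frac{1}{(1-\pi^mx)(1-\pi^lx)}=\frac{1}{1-\pi^{l-m}}\Big(\frac{1}{1-\pi^mx}-\frac{\pi^{l-m}}{1-\pi^lx}\Big),
\]
which gives the first claim by induction. For the second, note that $(1-\pi^lx)^{-1}$ equals $1/(1-\pi^{l-m}(1-\xi))$ if $l>m$, and $-\pi^{m-l}/(1-\xi-\pi^{m-l})$ if $l<m$.
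\end{proof}

\section{The matrices \texorpdfstring{$C$}{C} and \texorpdfstring{$E$}{E}}

Fix a non-zero polynomial $\lambda=\sum_{w\in\W}\lambda_ww$ with integer coefficients, and put
\[
\|\lambda\|=\max_w|\lambda_w|,\qquad \omega=\langle\bg,\lambda\rangle=\sum_{w\in\W}\lambda_wg(w).
\]
Let $S_v(x)=\sum_a\lambda_{av}T_a(x)$. This function is constant unless $v\in\mathcal{S}$. We consider the kernel
\begin{equation}\label{eq:K}
K(x,u)=\langle\bT(x)\bH(u),\lambda\rangle=\sum_vS_v(x)H_v(u)=:\sum_{i\geq0}K_i(u)x^i.
\end{equation}
Since $\bT(u)\bH(u)=\bg$, it satisfies $K(u,u)=\omega$.

\begin{definition}\label{def:CE}
For $\alpha\geq0$ and $j\geq1$ we put
\begin{align*}
C_{\alpha,j}&=[x^\alpha]\,\frac{K(x,q^j)}{x-q^j}=-\sum_{i\leq\alpha}K_i(q^j)\,q^{j(i-\alpha-1)},\\
E_{\alpha,j}&=[x^\alpha]\,\frac{K(x,q^j)-\omega}{x-q^j}=\sum_{i>\alpha}K_i(q^j)\,q^{j(i-\alpha-1)}.
\end{align*}
Let $N\geq24$ and $n=14N$. We denote by $C$ and $E$ the $n\times(n+24)$ matrices with these entries, where
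\[
N\leq\alpha<15N,\qquad 1\leq j\leq n+24.
\]
\end{definition}

The two matrices are related by
\begin{equation}\label{eq:CE}
C_{\alpha,j}=E_{\alpha,j}-\omega\,q^{-j(\alpha+1)}.
\end{equation}
By \eqref{eq:head} and \eqref{eq:taylor}, the entries of $C$ lie in $\Z[q^{\pm1},\Phi_1^{-1},\dots,\Phi_{15N}^{-1}]$. The entries of $E$ are holomorphic for $|q|<1$. The heads and tails have non-negative coefficients, so $\sum_i|[x^i]T_w|$ and $|H_w(q^j)|$ are bounded by the value of $g(w)$ at $|q|$. For each $\rho<1$ we therefore have
\begin{equation}\label{eq:Ebound}
|E_{\alpha,j}|\leq c_\rho\|\lambda\|\qquad(|q|\leq\rho),
\end{equation}
with a constant $c_\rho\geq1$ which depends only on $\rho$.

\begin{example}
For $\lambda=z_1$ we have $K(x,u)-\omega=T_{z_1}(x)-T_{z_1}(u)$, and so
\[
E_{\alpha,j}=\sum_{m>0}\frac{q^{m(\alpha+1)}}{1-q^{m+j}}.
\]
Thus $E$ is the product of a Vandermonde matrix and a Cauchy matrix, and its maximal minors vanish at $q=0$ to an order of size $n^3$. In Section \ref{sec:zero} we find a substitute for this factorization in higher depth.
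\end{example}

\section{The rank of \texorpdfstring{$C$}{C}}

\begin{proposition}\label{prop:rank}
For every complex number $q$ with $0<|q|<1$, the matrix $C$ has rank $n$.
\end{proposition}

\begin{proof}
Suppose that $\sum_\alpha y_\alpha C_{\alpha,j}=0$ for $1\leq j\leq n+24$, where the $y_\alpha\in\C$ are not all zero. We construct a non-zero rational function with more zeros than poles.

Let $V$ be the complex span of all $\partial_a\lambda$, and let $V'$ be the span of those with $a\neq\one$. The $\partial_a$ with $a\neq\one$ lower the depth and map $V$ to $V'$. Hence $V=\C\lambda\oplus V'$, and for every $\mu\in V\setminus V'$ the $\partial_a\mu$ span $V$, by Nakayama's lemma. Since $V'$ lies in the span of $\mathcal{S}$, we have $h:=\dim V\leq5$. Taking for $a$ a word of maximal depth in $\lambda$, we see that $\one\in V$.

Let $T_a^{\leq\alpha}$ be the Taylor polynomial of $T_a$ of degree $\alpha$, and put
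\[
P(u)=\sum_\alpha y_\alpha u^{-\alpha-1},\qquad Q(u)=\sum_\alpha y_\alpha u^{-\alpha-1}\sum_aT_a^{\leq\alpha}(u)\,\partial_a\lambda\ \in V[u^{-1}].
\]
Then $Q(u)\equiv P(u)\lambda$ modulo $V'$. For a non-commutative series $\bc$ with complex coefficients, let
\[
F_\bc(u)=\langle\bU(u)\bc,Q(u)\rangle=\sum_aU_a(u)\langle\bc,\partial_aQ(u)\rangle.
\]
This function depends only on the linear form which $\bc$ induces on $V$, so we regard $\bc$ as an element of the dual space $V^*$. It has the following properties.
\begin{enumerate}[(a)]
\item If $\bc\neq0$ in $V^*$, then $F_\bc\neq0$. Indeed, if $F_\bc=0$, then all $\langle\bc,\partial_aQ(u)\rangle$ vanish by Lemma \ref{lem:indep}, and the $\partial_aQ(u)$ span $V$ whenever $P(u)\neq0$.
\item The function $F_\bc(u)-\langle\bc,\lambda\rangle P(u)$ is holomorphic at $u=0$. Indeed, replacing $T_a^{\leq\alpha}$ by $T_a$ changes $F_\bc$ by a function holomorphic at $0$, and by \eqref{eq:pairing} the result is $P(u)\langle\bT(u)\bU(u)\bc,\lambda\rangle$.
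\item We have $F_\bg(q^j)=-\sum_\alpha y_\alpha C_{\alpha,j}=0$ for $1\leq j\leq n+24$. Moreover $\bg\neq0$ in $V^*$, because $\one\in V$.
\end{enumerate}
For a basis $\bc_1,\dots,\bc_h$ of $V^*$, consider
\[
W(u)=\det\big(F_{\bc_k}(q^iu)\big)_{0\leq i<h,\ 1\leq k\leq h}.
\]
Up to a constant factor it does not depend on the basis. By (a) we can choose the basis so that the $F_{\bc_k}$ have distinct orders $o_k$ at $u=0$. The leading coefficient of $W$ is then a non-zero multiple of the Vandermonde determinant $\det(q^{io_k})$, so $W\neq0$. We can also choose the basis so that $\langle\bc_k,\lambda\rangle=0$ for $k>1$. Then (b) shows that $W$ has a pole of order at most $15N$ at $0$. Choosing $\bc_1=\bg$, we see from (c) that $W$ vanishes at the $n+20$ points $q,q^2,\dots,q^{n+20}$.

It remains to show that $W$ is rational and to count its other poles. Write $A(q^iu)\cdots A(qu)=\sum_aA_{i,a}(u)a$. By \eqref{eq:qdiff} and \eqref{eq:pairing},
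\[
F_\bc(q^iu)=\langle\bU(u)\bc,Q_i(u)\rangle,\qquad Q_i(u)=\sum_aA_{i,a}(u)\,\partial_aQ(q^iu).
\]
The map $\bc\mapsto\bU(u)\bc$ is unipotent on $V^*$. So $W$ is a constant multiple of the determinant of the vectors $Q_0,\dots,Q_{h-1}\in V\otimes\C(u)$. In $\C^\times$ the vector $Q_i$ has at most double poles at $q^{-1},\dots,q^{-i}$ and no others. Hence $W$ has at most $2(1+2+3+4)=20$ poles in $\C^\times$, counted with multiplicity. At $u=\infty$ each $Q_i$ is bounded, and its $\lambda$-coordinate $P(q^iu)$ vanishes to order at least $N+1$. So $W$ also vanishes there to this order.

Thus $W$ has at most $15N+20$ poles and at least $(n+20)+(N+1)=15N+21$ zeros, which is impossible.
\end{proof}

\section{Orders of the minors}

In this section $q$ is a variable, and all implied constants are absolute. We write $x_+=\max(x,0)$.

\subsection{Two estimates for determinants}

\begin{lemma}\label{lem:det}
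Let $M$ be a square matrix of size at most $n$ over $\Z\ps{\pi}$.
\begin{enumerate}[(i)]
\item Suppose that the rows are indexed by distinct integers $\alpha\geq\alpha_0\geq0$, that each column $c$ has an integer level $\ell(c)\geq0$, and that $\pi^{\alpha\ell(c)}$ divides $M_{\alpha,c}$. Let $\Gamma_t$ be the number of columns of level greater than $t$. Then
\[
\ord_\pi\det M\geq\sum_{t=0}^{n-1}\Big(\alpha_0\Gamma_t+\frac{\Gamma_t^2}{2}\Big)-n^2.
\]
\item Suppose that each row $a$ and each column $c$ has an integer level, and that whenever $\ell(a)>\ell(c)$ we have
\[
M_{a,c}=\sum_{v=1}^{\mu}\sum_{i\geq0}X_{a,v,i}\,\pi^{i(\ell(a)-\ell(c))}\,Y_{c,v,i}
\]
with $X_{a,v,i},Y_{c,v,i}\in\Z\ps{\pi}$. Let $\Gamma_t$ and $\Gamma'_t$ be the numbers of rows and of columns of level greater than $t$. Then
\[
\ord_\pi\det M\geq\sum_{t=0}^{n-1}\frac{(\Gamma_t-\Gamma'_t)_+^2}{2\mu}-n^2.
\]
\end{enumerate}
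\end{lemma}

\begin{proof}
(i) Consider the term of the determinant in which the column $c$ is matched with the row $\alpha_c$. Its order is at least
\[
\sum_c\alpha_c\ell(c)=\sum_{t\geq0}\ \sum_{\ell(c)>t}\alpha_c,
\]
and the inner sum is at least $\alpha_0\Gamma_t+\Gamma_t(\Gamma_t-1)/2$.

(ii) Working modulo a high power of $\pi$, we may assume that $i$ is bounded. Form an acyclic directed graph whose vertices are the rows, the columns, and the triples $(v,i,t)$ with $t$ between the smallest and the largest level. Its edges and their weights are
\begin{align*}
a&\to c &&\text{of weight }M_{a,c},\text{ if }\ell(a)\leq\ell(c),\\
a&\to(v,i,\ell(a)-1) &&\text{of weight }X_{a,v,i}\,\pi^i,\\
(v,i,t)&\to(v,i,t-1) &&\text{of weight }\pi^i,\\
(v,i,\ell(c))&\to c &&\text{of weight }Y_{c,v,i}.
\end{align*}
The total weight of the paths from $a$ to $c$ is $M_{a,c}$. By the Lindstr\"om--Gessel--Viennot lemma (\cite{L}, \cite{GV}), $\det M$ is a signed sum of the weights of the systems of vertex-disjoint paths which join all rows to all columns.

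In such a system, at least $D=(\Gamma_t-\Gamma'_t)_+$ paths start at a level greater than $t$ and end at a level at most $t$. They pass through distinct vertices $(v,i,t)$, and each of these vertices contributes the factor $\pi^i$. There are only $\mu$ values of $v$, so the sum of these $i$ is at least $\sum_{0\leq k<D}\lfloor k/\mu\rfloor\geq D^2/(2\mu)-D$. Now sum over $0\leq t<n$.
\end{proof}

\subsection{The order at \texorpdfstring{$q=0$}{q=0}}\label{sec:zero}

\begin{proposition}\label{prop:zero}
For $0\leq r\leq n$, every minor of $E$ of size $n-r$ vanishes at $q=0$ to order at least
\[
\frac{2548}{3}N^3-O\big((r+1)N^2\big).
\]
\end{proposition}

\begin{proof}
Let $B(x,u)=(K(x,u)-\omega)/(x-u)\in\Z\ps{q,x,u}$, so that $E_{\alpha,j}=[x^\alpha]B(x,q^j)$. Replace $\bT(x)$ by the finite product $A(q^Lx)\cdots A(qx)$ and $\bU$ by its inverse, while keeping $\bg$. This preserves the identity $K(u,u)=\omega$, and it changes $B$ only by a multiple of $q^L$. As $L$ is arbitrary, it suffices to treat these truncations.

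Now $S_v$ and $H_v$ lie in the ring $\mathcal{R}_q$ of Lemma \ref{lem:ring}, with poles at $q^{-m}$ for $1\leq m\leq L$. The poles of $S_v$ have order at most two, since each factor $A(q^mx)$ contributes at most one letter. The poles of $H_v$ have order at most the weight of $v$, hence at most five. The rational function $B$ has no pole along $x=u$, and it vanishes at $x=\infty$ and at $u=\infty$. Therefore
\begin{equation}\label{eq:partial}
B(x,u)=\sum_{\substack{1\leq m\leq L\\ 1\leq s\leq2}}\ \sum_{\substack{1\leq m'\leq L\\ 1\leq s'\leq5}}\frac{R_{(m,s),(m',s')}}{(1-q^mx)^s(1-q^{m'}u)^{s'}}.
\end{equation}
Here $R_{(m,s),(m',s')}$ is the coefficient of $\xi^{-s}\eta^{-s'}$ in the Laurent expansion of $B$ in $\xi=1-q^mx$ and $\eta=1-q^{m'}u$.

These coefficients lie in $\Z\ps{q}$. For $m=m'$, the series $\xi^2\eta^5(K-\omega)\in\Z\ps{q,\xi,\eta}$ vanishes for $\xi=\eta$, so it is divisible by $\eta-\xi=q^m(x-u)$. For $m>m'$ we have
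\[
\frac{1}{x-u}=q^m\sum_{i\geq0}q^{i(m-m')}\frac{(1-\eta)^i}{(1-\xi)^{i+1}},
\]
and so \eqref{eq:K} gives
\begin{equation}\label{eq:R}
R_{(m,s),(m',s')}=\sum_v\sum_{i\geq0}\Big([\xi^{-s}]\frac{q^mS_v}{(1-\xi)^{i+1}}\Big)\,q^{i(m-m')}\,\Big([\eta^{-s'}]\,(1-\eta)^iH_v\Big).
\end{equation}
The case $m<m'$ is symmetric. A word $v$ contributes to \eqref{eq:R} only if both $S_v$ and $H_v$ have poles, that is, only if $v\in\mathcal{S}\setminus\{\one\}$. So Lemma \ref{lem:det} (ii) applies to the minors of $R$, with levels $m$ and $m'$ and with $\mu=3$.

Expanding \eqref{eq:partial} in $x$ and $u$, we get $E=M_1RM_2M_3$, where
\begin{gather*}
(M_1)_{\alpha,(m,s)}=\binom{\alpha+s-1}{s-1}q^{m\alpha},\qquad (M_2)_{(m',s'),i}=\binom{i+s'-1}{s'-1}q^{m'i},\\
(M_3)_{i,j}=q^{ij}\qquad(i\geq0).
\end{gather*}
By the Cauchy--Binet formula, a minor of $E$ is a $q$-adically convergent sum of products of four minors. In one such product, let $\Gamma_t$ be the number of chosen pairs $(m,s)$ with $m>t$, let $\Gamma'_t$ be the number of chosen pairs $(m',s')$ with $m'>t$, and let $\Gamma''_t$ be the number of chosen $j>t$. Then
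\begin{equation}\label{eq:counts}
\Gamma_t\geq n-r-2t,\qquad\Gamma'_t\geq n-r-5t,\qquad\Gamma''_t\geq n-r-t.
\end{equation}
We apply Lemma \ref{lem:det} (i) to $M_1$, to the transpose of $M_2$ and to $M_3$, and part (ii) to $R$. The order of the product is at least
\[
\sum_{t=0}^{n-1}\Big(N\Gamma_t+\frac{\Gamma_t^2}{2}+\frac{(\Gamma_t-\Gamma'_t)_+^2}{6}+\frac{(\Gamma'_t)^2}{2}+\frac{(\Gamma''_t)^2}{2}\Big)-4n^2.
\]
Changing the three counts by at most $r$ changes this sum by $O(rN^2)$, so we may take $r=0$ in \eqref{eq:counts}.

Write $t=\sigma N$, $\Gamma_t=\gamma N$, $\Gamma'_t=\gamma'N$ and $a=(14-2\sigma)_+$. The constraints are $\gamma\geq a$ and $\gamma'\geq(14-5\sigma)_+$. The summand increases with $\gamma$, and it increases with $\gamma'$ when $\gamma'\geq\gamma$. So it suffices to consider $\gamma=a$ and $\gamma'\leq a$. Then
\[
\frac{(a-\gamma')^2}{6}+\frac{\gamma'^2}{2}=\frac{a^2}{8}+\frac23\Big(\gamma'-\frac a4\Big)^2\geq\frac{a^2}{8}+\frac23\Big(\frac{21-9\sigma}{2}\Big)_+^2.
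\]
Up to $O(N^2)$, the sum is therefore at least $N^3$ times
\begin{align*}
&\int_0^{14}\Big(a+\frac58a^2+\frac23\Big(\frac{21-9\sigma}{2}\Big)_+^2+\frac{(14-\sigma)^2}{2}\Big)d\sigma\\
&\qquad=49+\frac{1715}{6}+\frac{343}{6}+\frac{1372}{3}=\frac{2548}{3}.\qedhere
\end{align*}
\end{proof}

\subsection{The order at \texorpdfstring{$q=\infty$}{infinity}}

\begin{proposition}\label{prop:infty}
Every minor of $C$ of size $n$ vanishes at $q=\infty$ to order at least
\[
\Big(106+\frac{1800}{29}\Big)N^3-O(N^2).
\]
\end{proposition}

\begin{proof}
We expand in $p=1/q$. The first identity in \eqref{eq:qdiff} holds for power series in $x$ over $\Q(q)$, and it can be written as $\bT(x)=\bT(px)A(x)^{-1}$. The Taylor coefficients of $\bT$ lie in $\Z\ps{p}$, so
\[
\bT(x)\equiv A(p^Lx)^{-1}\cdots A(px)^{-1}A(x)^{-1}\pmod{p^L}.
\]
As before, we replace $\bT(x)$ by this finite product, now keeping the heads $H_v(q^j)\in\Z\ps{p}$. Then $S_v\in\mathcal{R}_p$ has poles of order at most five. By Lemma \ref{lem:ring},
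\[
\frac{K(x,q^j)}{x-q^j}=-\frac{p^j}{1-p^jx}\sum_vS_v(x)H_v(q^j)=\sum_{m\geq0}\ \sum_{1\leq s\leq6}\frac{R_{j,(m,s)}}{(1-p^mx)^s}
\]
with $R_{j,(m,s)}\in\Z\ps{p}$. There is no constant term, as the function vanishes at $x=\infty$. For $j>m$, an expansion in $\xi=1-p^mx$ gives
\[
R_{j,(m,s)}=\sum_{v\in\mathcal{S}}\sum_{i\geq0}\big(-p^jH_v(q^j)\big)\,p^{i(j-m)}\,\big([\xi^{-s}]\,(1-\xi)^iS_v\big).
\]
So Lemma \ref{lem:det} (ii) applies to the minors of $R$, with levels $j$ and $m$ and with $\mu=4$. Moreover,
\[
C_{\alpha,j}=\sum_{m,s}\binom{\alpha+s-1}{s-1}p^{m\alpha}R_{j,(m,s)}.
\]
Consider a term of the Cauchy--Binet expansion, and let $\Gamma_t$ be the number of chosen pairs $(m,s)$ with $m>t$. Then $\Gamma_t\geq n-6(t+1)$, and at least $n-t$ of the chosen $j$ exceed $t$. By Lemma \ref{lem:det}, the order of the term is at least
\[
\sum_{t=0}^{n-1}\Big(N\Gamma_t+\frac{\Gamma_t^2}{2}+\frac{(n-t-\Gamma_t)_+^2}{8}\Big)-2n^2.
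\]
Write $t=\sigma N$ and $\Gamma_t=\gamma N$. At the cost of $O(N^2)$ we may assume $\gamma\geq(14-6\sigma)_+$, and it suffices to consider $\gamma\leq14-\sigma$. Then
\begin{align*}
\gamma+\frac{\gamma^2}{2}+\frac{(14-\sigma-\gamma)^2}{8}&=\frac{(14-\sigma)^2}{8}+\frac58\gamma^2-\frac{10-\sigma}{4}\,\gamma\\
&\geq\frac{(14-\sigma)^2}{8}-\frac{(10-\sigma)_+^2}{40}+\frac58\Big(12-\frac{29}{5}\sigma\Big)_+^2.
\end{align*}
The integral of the last expression over $[0,14]$ is $\frac{343}{3}-\frac{25}{3}+\frac{1800}{29}$.
\end{proof}

\subsection{The poles at roots of unity}

\begin{proposition}\label{prop:cyclo}
There is a polynomial $\Pi=\prod_{d\leq15N}\Phi_d^{e_d}$ with $0\leq e_d=O(N)$, depending only on $N$ and $\W$, such that $\Pi\Delta\in\Z[q,q^{-1}]$ for every minor $\Delta$ of $C$ of size $n$, and
\[
\deg\Pi\leq\Big(\frac{6}{\pi^2}\cdot1665+o(1)\Big)N^3.
\]
\end{proposition}

\begin{proof}
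We bound the order of the pole of $\Delta$ at $\Phi_d$ by an integer $e_d=N\,c(d/N)+O(1)$, where $c$ is piecewise linear. The $\Phi_d$ are monic, so this gives $\Pi\Delta\in\Z[q,q^{-1}]$. Since $\sum_{d\leq X}\varphi(d)\sim3X^2/\pi^2$, we have
\[
\deg\Pi=\Big(\frac{6}{\pi^2}\int_0^{15}c(y)\,y\,dy+o(1)\Big)N^3,
\]
and we have to show that the integral is at most $1665$. We use
\begin{equation}\label{eq:integral}
\int_{y_0}^\infty(a-ly)_+\,y\,dy=\frac{a^3}{6l^2}-\frac{ay_0^2}{2}+\frac{ly_0^3}{3}\qquad(0\leq ly_0\leq a).
\end{equation}

Fix $d$, and put $l_j=\lfloor j/d\rfloor$ and $t_\alpha=\lfloor\alpha/d\rfloor$. In the rest of the proof, \emph{order} means the order of the pole at $\Phi_d$. With $Y=q^{-j}$ we have
\begin{equation}\label{eq:Centry}
-C_{\alpha,j}=Y^{\alpha+1}\langle\bH(q^j),\lambda\rangle+\sum_{v\in\mathcal{S}}\ \sum_{1\leq i\leq\alpha}\big([x^i]S_v\big)\,Y^{\alpha+1-i}\,H_v(q^j).
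\end{equation}
By \eqref{eq:taylor}, for $i\leq\alpha$ the order of $[x^i]T_a$ is at most $t_\alpha$, and also at most the depth of $a$. In \eqref{eq:head}, at most $l_j$ of the summation variables are multiples of $d$.

\smallskip
\emph{The set $\W_1$ and $d\geq3N$.} Here $\mathcal{S}$ consists of powers of $z_1$, so the double sum in \eqref{eq:Centry} has order at most $t_\alpha+l_j$. The first term has order at most $l_j+1$, and it has no pole if $l_j=0$. So the order of $C_{\alpha,j}$ is at most $t_\alpha+l_j$, except that it can be larger by one when $\alpha<d\leq j$. A term of $\Delta$ contains at most $\min(14N-d,\,d-N)_++O(1)$ such exceptional entries. Summing $l_j$ over the columns and $t_\alpha$ over the rows, we can take
\[
c(y)=\sum_{l=1}^4(14-ly)_++\sum_{l=1}^4(15-ly)_++\min(14-y,\,y-1)_+\qquad(y\geq3).
\]
By \eqref{eq:integral}, the two sums contribute
\[
\frac{14^3+15^3}{6}\cdot\frac{205}{144}-18\cdot29+180<1109.85
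\]
to the integral. The last term contributes
\[
\int_3^{15/2}(y-1)y\,dy+\int_{15/2}^{14}(14-y)y\,dy=108+\frac{4901}{24}<312.21.
\]

\smallskip
\emph{The set $\W_1$ and $d<3N$.} For $v=z_1^k$, the coefficients of $S_v$ have order at most $4-k$, and $H_v(q^j)$ has order at most $k$. The factor $\langle\bH(q^j),\lambda\rangle$ has order at most five. Expand the powers of $Y$ in \eqref{eq:Centry} in the basis $Y^f(Y^d-1)^e$ of $\Z[Y]$, where $0\leq f<d$ and $e\geq0$, and note that $\Phi_d$ divides $Y^d-1$.

This writes $C$ as a sum of matrices of rank at most one. There is one for each triple $(v,e,f)$ with $v\in\mathcal{S}$, whose entries have order at most $4-e$. The first term of \eqref{eq:Centry} gives one more for each pair $(e,f)$, whose entries have order at most $5-e$. Among these bounds the number $5$ occurs $d$ times, and every smaller integer occurs $5d$ times. By the Cauchy--Binet formula, the order of $\Delta$ is at most the sum of the $n$ largest of them, which is $5n-\sum_{i\geq0}(n-(5i+1)d)_+$. Keeping four terms of this sum, we can take
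\[
c(y)=56+y-(14-6y)_+-(14-11y)_+-(14-16y)_+\qquad(y<3).
\]
The contribution to the integral is
\[
261-\frac{14^3}{6}\Big(\frac1{36}+\frac1{121}+\frac1{256}\Big)<242.74.
\]
Altogether, the integral for $\W_1$ is less than $1109.85+312.21+242.74=1664.8$.

\smallskip
\emph{The set $\W_2$.} All words have weight at most three, so every entry of $C$ has order at most three. Thus we can take $c(y)=42$ for $y<5$. The heads have order at most $0$, $2$ and $3$ for $l_j=0$, $l_j=1$ and $l_j\geq2$ respectively, and the Taylor coefficients add at most $t_\alpha$. So we can take
\[
c(y)=2(14-y)_++(14-2y)_++(15-y)_++(15-2y)_+\qquad(y\geq5).
\]
By \eqref{eq:integral}, the integral equals $525+648+\frac{68}{3}+\frac{1250}{3}+\frac{875}{24}<1649$.
\end{proof}

\section{Linear independence}

\begin{theorem}\label{thm:main}
Let $b\in\Z$ with $|b|\geq2$, and let $\W$ be $\W_1$ or $\W_2$. There is a constant $\kappa$ such that for every non-zero $\lambda\in\Z^{\W}$ we have, at $q=1/b$,
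\[
\Big|\sum_{w\in\W}\lambda_wg(w)\Big|\geq(2\|\lambda\|)^{-\kappa}\qquad\text{and}\qquad\Big|\sum_{w\in\W}\lambda_wG(w)\Big|\geq(2\|\lambda\|)^{-\kappa}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Gg} it suffices to prove the first inequality. Put $q_0=1/b$. The constants below depend only on $b$, and ``$N$ large'' means that $N$ exceeds such a constant. By Proposition \ref{prop:rank}, the matrix $C$ has a minor $\Delta$ of size $n$ with $\Delta(q_0)\neq0$.

\smallskip
\emph{Lower bound.} We have $\frac{6}{\pi^2}\cdot1665<1012.2$ and $106+\frac{1800}{29}>168$. By Propositions \ref{prop:infty} and \ref{prop:cyclo}, for large $N$ the product $\Pi\Delta$ is a Laurent polynomial with integer coefficients in which all exponents of $q$ are at most $844.5\,N^3$. So its non-zero value at $1/b$ has absolute value at least $|b|^{-844.5N^3}$. Further,
\[
|\Phi_d(q_0)|\leq\prod_{m\geq1}(1-2^{-m})^{-1}<4,
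\]
so $|\Pi(q_0)|\leq e^{O(N^2)}$. Hence for large $N$
\begin{equation}\label{eq:lower}
|\Delta(q_0)|\geq|b|^{-845N^3}.
\end{equation}

\smallskip
\emph{Upper bound.} Choose $\rho$ with $|q_0|<\rho<1$ and $(|q_0|/\rho)^{849}\leq|q_0|^{847}$. By \eqref{eq:Ebound}, every minor of $E$ is bounded by $n!\,(c_\rho\|\lambda\|)^n$ on the disc $|q|\leq\rho$. Since $2548/3>849$, Proposition \ref{prop:zero} and the Schwarz lemma show that at $q_0$ every minor of $E$ of size $n-r$ is bounded by
\[
n!\,(c_\rho\|\lambda\|)^n\,|b|^{-847N^3+c_1(r+1)N^2}
\]
for some constant $c_1>0$. In \eqref{eq:CE} we have $j(\alpha+1)\leq225N^2$. Suppose now that
\begin{equation}\label{eq:small}
|\omega(q_0)|\leq|b|^{-(c_1+225)N^2}.
\end{equation}
Then the entries of $C-E$ at $q_0$ are bounded by $|b|^{-c_1N^2}$. The minor $\Delta$ of $C=E+(C-E)$ is a signed sum of at most $4^n$ terms, each of which is the product of a minor of $E$ of some size $n-r$ and a minor of $C-E$ of size $r$. Therefore
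\[
|\Delta(q_0)|\leq4^n(n!)^2(c_\rho\|\lambda\|)^n\,|b|^{-847N^3+c_1N^2}.
\]
If $N$ is large and $N^2\geq14\log\|\lambda\|/\log|b|$, then $\|\lambda\|^n\leq|b|^{N^3}$, and this bound contradicts \eqref{eq:lower}.

So \eqref{eq:small} fails for every such $N$. The smallest one satisfies $N^2=O(\log(2\|\lambda\|))$, and the claim follows.
\end{proof}

\begin{remark}
The total gain exceeds the degree of the denominator by only about half a percent. For $\W_1$ we needed both Lemma \ref{lem:det} (ii) and the separate treatment of the small $d$ in Proposition \ref{prop:cyclo}. A further entry $1$ enlarges $\mathcal{S}$ and raises the orders of the poles, and we could not make the estimates work for the index $(2,1,1,1,1)$. The linear independence of the values $G(2,1,\dots,1)$ in all weights remains open.
\end{remark}

\end{document}
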